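\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ddc}{dd^c}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\KJ}{\mathcal K_J^{\rm an}}
\newcommand{\Null}{\operatorname{Null}}
\newcommand{\JNull}{\operatorname{Null}_J}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rmax}{\operatorname{\widetilde{\max}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title[The $J$-null locus on K\"ahler threefolds]{A short proof of the null locus theorem for the semistable $J$-equation on K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
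Liu proved that the $J$-null locus of a $J$-nef pair of K\"ahler classes on a compact K\"ahler threefold is a finite union of curves and divisors, and that it is the singular set of a strict subsolution with analytic singularities. We give a short proof of this theorem. The null divisors are handled by an elementary Hodge index inequality, and the null curves by Grauert's contraction criterion and a single regularized maximum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected compact K\"ahler threefold with K\"ahler classes $\alpha,\beta$ and K\"ahler forms $\omega\in\alpha$, $\chi\in\beta$. Put $c=3\beta\alpha^2/\alpha^3$. The $J$-equation of Donaldson \cite{D99} and X.~Chen \cite{C00} is
\[
 \tr_{\omega_\varphi}\chi=c,\qquad \omega_\varphi=\omega+\ddc\varphi>0 .
\]
By Song--Weinkove \cite{SW08}, it has a solution exactly when $\alpha$ contains a K\"ahler form $A$ with $P_\chi(A)<c$. Here $P_\chi(A)$ is the maximum of $\tr_{A|_H}(\chi|_H)$ over the complex $2$-planes $H$ in the tangent space. Lejmi--Sz\'ekelyhidi \cite{LS15} conjectured that this happens exactly when
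\[
 J(V):=(c\alpha^p-p\beta\alpha^{p-1})\cdot V
\]
is positive for all irreducible subvarieties $V$ of dimension $p=1,2$. This criterion and its extensions are due to G.~Chen \cite{C21}, Datar--Pingali \cite{DP21}, Song \cite{S20} and Fang--Ma \cite{FM24}.

We are concerned with the boundary case. The pair $(\alpha,\beta)$ is \emph{$J$-nef} if $J(V)\ge0$ for all such $V$. We then call $V$ \emph{null} if $J(V)=0$, and write $\JNull(\alpha,\beta)$ for the union of the null subvarieties. In analogy with the theorem of Collins--Tosatti \cite{CT15}, Liu \cite{L26a} described this set by means of currents. Following \cite{C21}, a closed positive $(1,1)$-current $S$ satisfies $P_\chi(S)\le c$ if, on every coordinate open set and for every constant K\"ahler form $\chi_0\le\chi$ there, all local convolutions $S_\delta$ satisfy $P_{\chi_0}(S_\delta)\le c$.

\begin{defn}[\cite{L26a}]\label{def:K}
The set $\KJ(\alpha,\beta)$ consists of the currents $T=S+\varepsilon\chi$, where $\chi\in\beta$ is a K\"ahler form, $\varepsilon>0$, and $S\in\alpha-\varepsilon\beta$ is a closed positive current with $P_\chi(S)\le c$ whose local potentials have the form
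\[
 a\log\sum_j|f_j|^2+g,\qquad a>0,\quad f_j\text{ holomorphic},\quad g\in C^\infty .
\]
Let $E_+(T)$ be the set where $T$ has positive Lelong number, and let $E_{nJ}(\alpha,\beta)$ be the intersection of the sets $E_+(T)$ over $T\in\KJ(\alpha,\beta)$.
\end{defn}

The purpose of this note is to give a short proof of the main theorem of \cite{L26a}.

\begin{thm}[Liu]\label{thm:main}
Let $(\alpha,\beta)$ be a $J$-nef pair on a compact K\"ahler threefold $X$. Then:
\begin{enumerate}
\item $\JNull(\alpha,\beta)$ is a finite union of irreducible curves and divisors;
\item for every K\"ahler form $\chi\in\beta$ there is $T=S+\varepsilon\chi\in\KJ(\alpha,\beta)$ with $E_+(T)=\JNull(\alpha,\beta)$.
\end{enumerate}
Moreover, $E_{nJ}(\alpha,\beta)=\JNull(\alpha,\beta)$.
\end{thm}

Several related results have appeared since \cite{L26a}. Finiteness of the null subvarieties was studied by Fu--Zhang \cite{FZ26} and Sivaram--Sj\"ostr\"om Dyrefelt \cite{SSD26}, and Liu \cite{L26c} proved it in all dimensions, with a uniform gap. The analytic description of the null locus was extended to higher dimensions by Liu \cite{L26b} under additional hypotheses, and in general by Fang--Ma \cite{FM26} and Fu--Li--Zhang--Zhang \cite{FLZZ26}. The last two papers work with their own classes of singular subsolutions; in \cite{FLZZ26}, for instance, the remainder $g$ need only be smooth on a modification. Both start from a current obtained by mass concentration, prove a regularization theorem that preserves the cone condition, and then remove the superfluous singularities.

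Our proof is confined to dimension three and needs none of these three steps. It keeps the plan of \cite{L26a}: perturb the class on a resolution, apply the smooth criterion of \cite{FM24} there, and descend to $X$. Each stage, however, is carried out differently. To describe how, normalize $c=1$ and put $\rho=\alpha-\beta$.

\smallskip
\noindent\emph{Step 1: the null divisors.}
A pointwise computation with a harmonic form shows that $\rho^2\xi=\beta^2\xi>0$ implies $\rho\xi^2<0$. This one fact gives the finiteness of the null divisors, a uniform gap for all other divisors, and an effective divisor $E$ such that $J$ increases on every null divisor in the direction $-E$. It replaces the divisorial Zariski decomposition, the asymptotic slopes of the $J$-functional and the equality case analysis in \cite[Sections 4--5]{L26a}. For related inequalities of Hodge type, see Collins \cite{Col19}, Liu \cite{L26b} and Fu--Yau--Zhang--Zhang \cite{FYZZ26}.

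\smallskip
\noindent\emph{Step 2: the perturbation.}
On a resolution of the null curves, we move along a straight segment from the pullback of $\rho$ to a K\"ahler class. By Step 1, all the numerical inequalities become strict at once.

\smallskip
\noindent\emph{Step 3: the descent.}
Grauert's criterion applies to the null curves, as in the work of H\"oring--Peternell \cite{HP16} on small contractions. It provides a strictly plurisubharmonic function $\psi$ near these curves, with logarithmic poles along them. Adding a small multiple of $\ddc\psi$ to a smooth subsolution in a nearby class gives the required local model in one line. This replaces the chart by chart construction in \cite[Section 7]{L26a}. As in \cite{CT15,L26a}, a regularized maximum finishes the proof.

\smallskip
Section~\ref{sec:prelim} states the three published theorems that we use. No result of \cite{L26a} or of its successors is assumed. Section~\ref{sec:easy} proves the inclusion $\JNull\subset E_{nJ}$, and Sections~\ref{sec:finite}--\ref{sec:current} carry out the three steps.

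\section{Preliminaries}\label{sec:prelim}

We normalize $\ddc$ so that $\ddc\log|f|^2$ is the current of integration on the divisor of $f$. In cohomological formulas a divisor stands for its class. From now on $(\alpha,\beta)$ is $J$-nef and $\chi\in\beta$ is an arbitrary K\"ahler form.

Replacing $\alpha$ by $c\alpha$, and $S,\varepsilon$ by $cS,c\varepsilon$, we may assume that $c=1$. With $\rho=\alpha-\beta$, we then have
\[
 J(V)=\rho\cdot V\ \text{ for curves},\qquad
 J(D)=(\rho^2-\beta^2)\cdot D\ \text{ for surfaces},
\]
and the identity $\alpha^3=3\alpha^2\beta$ becomes $\rho^3-3\rho\beta^2=2\beta^3$.

\subsection{The cone condition}
At a point of $X$, let $\cQ_\chi$ be the set of positive $(1,1)$-forms $R$ such that $R^2\ge\chi^2$ on every complex $2$-plane. If $\lambda_1\le\lambda_2\le\lambda_3$ are the eigenvalues of $R$ relative to $\chi$, this means that $\lambda_1>0$ and $\lambda_1\lambda_2\ge1$. When $R+\chi>0$ we have $P_\chi(R+\chi)=(1+\lambda_1)^{-1}+(1+\lambda_2)^{-1}$. Hence, for a positive form $S$,
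\[
 P_\chi(S)\le1\iff S-\chi\in\cQ_\chi .
\]
The set $\cQ_\chi$ is closed, and it is convex because $\sqrt{\det}$ is concave on positive $2\times2$ matrices. It is stable under adding semipositive forms, and it grows when $\chi$ decreases.

We write $\rmax$ for a regularized maximum \cite[I.5.18]{Dem} with $\rmax(u,v)=\max(u,v)$ whenever $|u-v|\ge1$. For smooth $u,v$, the form $\ddc\rmax(u,v)$ dominates a convex combination of $\ddc u$ and $\ddc v$ at each point. So if $\theta+\ddc u$ and $\theta+\ddc v$ are both positive, or both in $\cQ_\chi$, the same is true of $\theta+\ddc\rmax(u,v)$.

\begin{lemma}\label{lem:weak}
Let $S$ be a closed positive $(1,1)$-current which is smooth outside a proper analytic subset $Z$. Then $P_\chi(S)\le1$ if and only if $S-\chi\in\cQ_\chi$ on $X\setminus Z$.
\end{lemma}

\begin{proof}
Suppose that $P_\chi(S)\le1$ and $x\notin Z$. Take $\chi_0=(1-\eta)\chi(x)$ on a small ball around $x$, and let $\delta\to0$ and then $\eta\to0$. This gives $S-\chi\in\cQ_\chi$ at $x$.

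Conversely, let $\chi_0\le\chi$ be constant. Since $P_{\chi_0}\le P_\chi$, the absolutely continuous part of $S$ lies almost everywhere in the closed convex set $\{P_{\chi_0}\le1\}=\chi_0+\cQ_{\chi_0}$. So do its convolutions. The convolutions of the singular part are semipositive, and therefore $P_{\chi_0}(S_\delta)\le1$.
\end{proof}

\subsection{Three known theorems}

\begin{thm}[Fang--Ma {\cite[Theorem 1.10]{FM24}}]\label{thm:FM}
Let $r,b$ be K\"ahler classes on a connected compact K\"ahler threefold, and let $\chi\in b$ be a K\"ahler form. Suppose that $r^3>3rb^2$ and that $(r^2-b^2)\cdot D>0$ for every prime divisor $D$. Then $r$ contains a K\"ahler form $R$ with
\[
 R^3=3R\wedge\chi^2+f\chi^3,\qquad f=(r^3-3rb^2)/b^3>0 .
\]
\end{thm}

In the notation of \cite{FM24}, this is the case $\kappa=1$, $\Lambda=\chi^2/2+f\chi^3/6$. We only need the inequality $R^3>3R\wedge\chi^2$. It says that $\sum_{i<j}(\lambda_i\lambda_j)^{-1}<1$, so in particular $R\in\cQ_\chi$.

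\begin{thm}[Collins--Tosatti {\cite[Theorem 1.1]{CT15}}]\label{thm:CT}
Let $\gamma$ be a nef class with $\gamma^n>0$ on a connected compact K\"ahler $n$-fold $M$. Let $\Null(\gamma)$ be the union of the positive-dimensional irreducible subvarieties $V$ with $\gamma^{\dim V}\cdot V=0$. Then $\Null(\gamma)$ is the non-K\"ahler locus of $\gamma$. In particular it is a proper analytic subset, and if it is empty then $\gamma$ is K\"ahler.
\end{thm}

The last assertion goes back to Demailly--P\u aun \cite{DP04}. We use the theorem in its standard resolved form:
\begin{quote}
There are a composition $\mu:Y\to M$ of blow-ups with smooth centres over $\Null(\gamma)$, and an effective $\Q$-divisor $F$ with simple normal crossing support $\mu^{-1}(\Null(\gamma))$, such that $\mu^*\gamma-F$ is K\"ahler.
\end{quote}
Indeed, $\gamma$ contains a K\"ahler current with logarithmic poles exactly along its non-K\"ahler locus \cite[Theorem 3.17]{B04}. One resolves the poles, subtracts a small exceptional divisor \cite[Lemma 3.5]{DP04}, and perturbs the coefficients to make them rational.

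\begin{thm}[Grauert]\label{thm:G}
Let $F$ be an effective $\Q$-divisor on a compact complex manifold $Y$, and suppose that $-F$ is ample on every irreducible component of $\Supp F$. Then there are $k\ge1$ with $kF$ integral, a neighbourhood $W$ of $\Supp F$, and sections $f_1,\dots,f_N$ of $\cO(-kF)$ over $W$ which have no common zero and define an immersion $W\to\mathbb P^{N-1}$.
\end{thm}

This is the usual consequence of Grauert's criterion \cite[\S3, Satz 8]{G62}. The criterion contracts each connected component of $\Supp F$ to a point. Being ample on the fibres, $-F$ is relatively ample near these points \cite[Proposition 1.4]{N87}. The $f_j$ are the sections giving a relative embedding, together with their products with local coordinates of the target.

\section{Null subvarieties lie in the singular set}\label{sec:easy}

The following smooth subsolutions will be used three times: in this section, in the Hodge index inequality, and in the local model near the null curves.

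\begin{lemma}\label{lem:Rt}
For every $t>0$, the class $\rho_t=\rho+t\alpha$ contains a K\"ahler form $R_t$ with $R_t^3>3R_t\wedge\chi^2$, and hence $R_t\in\cQ_\chi$. In particular, $\rho$ is nef and $\rho^3>3\rho\beta^2\ge0$.
\end{lemma}

\begin{proof}
For an irreducible curve $V$ and a prime divisor $D$, we have
\begin{align*}
 \rho_t\cdot V&=J(V)+t\alpha\cdot V>0,\\
 (\rho_t^2-\beta^2)\cdot D&=(1+t)\bigl(J(D)+t\alpha^2\cdot D\bigr)>0,\\
 \rho_t^3-3\rho_t\beta^2&=t(1+t)^2\alpha^3+2\beta^3>0 .
\end{align*}
If $\rho_t$ is nef, it therefore has positive volume and empty null locus, so it is K\"ahler by Theorem~\ref{thm:CT}. Thus the set of $t>0$ for which $\rho_t$ is K\"ahler is open and closed in $(0,\infty)$. It contains all large $t$, so it is all of $(0,\infty)$. Theorem~\ref{thm:FM} now gives $R_t$.
\end{proof}

\begin{prop}\label{prop:easy}
If $T\in\KJ(\alpha,\beta)$, then $\JNull(\alpha,\beta)\subset E_+(T)$.
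\end{prop}

\begin{proof}
Write $T=S+\varepsilon\chi$, $Z=E_+(T)$ and $R=T-\chi\in\rho$. On $X\setminus Z$ the form $R$ is smooth, and $R-\varepsilon\chi\in\cQ_\chi$ by Lemma~\ref{lem:weak}. So there $R>0$, and $R^2>\chi^2$ on every $2$-plane.

Write $R+t\omega=R_t+\ddc\varphi$, where $\varphi$ is smooth off $Z$ and tends to $-\infty$ along $Z$. For any constant $A$, the form $R_t+\ddc\rmax(\varphi,-A)$ is a K\"ahler form in $\rho_t$ which equals $R+t\omega$ on $\{\varphi>1-A\}$. Let $V\not\subset Z$ be irreducible of dimension $p\in\{1,2\}$. Integrating the $p$-th power of this form over $V$, and letting $A\to\infty$ and then $t\to0$, we get
\[
 \rho^p\cdot V\ge\int_{V\setminus Z}R^p .
\]
The right side is positive if $p=1$, and exceeds $\beta^2\cdot V$ if $p=2$. Hence $J(V)>0$.
\end{proof}

\section{Finiteness of the null locus and a direction of increasing $J$-slope}\label{sec:finite}

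We begin with the curves.

\begin{lemma}\label{lem:curves}
There are finitely many null curves, and their union is $C:=\Null(\rho)$.
\end{lemma}

\begin{proof}
Every prime divisor $D$ satisfies $\rho^2\cdot D\ge\beta^2\cdot D>0$. So $C$ is the union of the null curves, and it is a proper analytic subset by Theorem~\ref{thm:CT}. Suppose that $C$ had a two-dimensional component $D$. Then the null curves in $D$ would cover a dense subset of $D$. This contradicts Theorem~\ref{thm:CT} on a resolution of $D$, where the pullback of $\rho$ is nef with positive square.
\end{proof}

Everything we need about divisors follows from the next lemma.

\begin{lemma}[Hodge index inequality]\label{lem:hodge}
If $\xi\in H^{1,1}(X,\R)$ satisfies $\rho^2\xi=\beta^2\xi>0$, then $\rho\xi^2<0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:hodge}
 (\beta^2\eta)^2\le\tfrac43\,(\rho\beta^2)(-\rho\eta^2)
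 \qquad\text{whenever }\eta\in H^{1,1}(X,\R),\ \rho^2\eta=0 .
\end{equation}
It suffices to prove this with $\rho_t$ in place of $\rho$. One then applies it to $\eta-(\rho_t^2\eta/\rho_t^3)\rho_t$ and lets $t\to0$.

So let $\rho_t^2\eta=0$, and let $\theta\in\eta$ be harmonic with respect to $R_t$. Then $R_t^2\wedge\theta=0$. At a point, choose an $R_t$-unitary frame in which $\chi=\operatorname{diag}(x_1,x_2,x_3)$. Put $q_i=x_jx_k$ for $\{i,j,k\}=\{1,2,3\}$, and $q=q_1+q_2+q_3$. With $dV=R_t^3/6$,
\[
 R_t\wedge\chi^2=2q\,dV,\qquad
 \chi^2\wedge\theta=2\sum_iq_i\theta_{i\bar i}\,dV,\qquad
 R_t\wedge\theta^2=-|\theta|^2dV,
\]
where $|\theta|^2=\sum_{i,j}|\theta_{i\bar j}|^2$. Lemma~\ref{lem:Rt} says that $q<1$. Since $\theta$ is trace free, $\theta_{i\bar i}^2\le\frac23|\theta|^2$ for each $i$. Hence
\[
 \Bigl(\sum_iq_i\theta_{i\bar i}\Bigr)^2\le\tfrac23\,q^2|\theta|^2\le\tfrac23\,q\,|\theta|^2 .
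\]
By the Cauchy--Schwarz inequality,
\[
 (\beta^2\eta)^2\le\tfrac83\int_Xq\,dV\int_X|\theta|^2dV
 =\tfrac43\,(\rho_t\beta^2)(-\rho_t\eta^2).
\]
This proves \eqref{eq:hodge}.

Now scale $\xi$ so that $\rho^2\xi=\beta^2\xi=\rho^3$, and put $\eta=\xi-\rho$. Then $\rho^2\eta=0$. Since $0\le\rho\beta^2<\frac13\rho^3$, we have $\beta^2\eta=\rho^3-\rho\beta^2>\frac23\rho^3$, and \eqref{eq:hodge} gives $-\rho\eta^2>\rho^3$. Therefore $\rho\xi^2=\rho^3+\rho\eta^2<0$.
\end{proof}

\begin{lemma}\label{lem:divisors}
There are finitely many null prime divisors $D_1,\dots,D_m$. Moreover:
\begin{enumerate}
\item there is $\delta>0$ such that $\rho^2\cdot D\ge(1+\delta)\beta^2\cdot D$ for every other prime divisor $D$;
\item there is $E=\sum_ia_iD_i$ with $a_i\in\Q_{>0}$ such that $\rho\cdot E\cdot D_i<0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as for negative curves on a surface. If finiteness or (1) fails, there are pairwise distinct prime divisors $G_k$ with $\rho^2\cdot G_k/\beta^2\cdot G_k\to1$. The classes $\xi_k=G_k/(\beta^2\cdot G_k)$ contain positive currents of mass one, so after passing to a subsequence they converge to a class $\xi$ with $\rho^2\xi=\beta^2\xi=1$. Distinct prime divisors meet in an effective $1$-cycle, and $\rho$ is nef. Hence $\rho\xi^2=\lim\rho\,\xi_k\xi_{k+1}\ge0$, contradicting Lemma~\ref{lem:hodge}.

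For (2), put $E_a=\sum_ia_iD_i$ for $a\in\R_{\ge0}^m$. Lemma~\ref{lem:hodge} gives $\rho E_a^2<0$ for $a\ne0$. So the function $\rho E_a^2+\sum_ia_i$ tends to $-\infty$ at infinity and attains its maximum on $\R^m_{\ge0}$. At a maximum point its partial derivatives are nonpositive, that is, $2\rho E_aD_i+1\le0$ for all $i$. Take a nearby vector with positive rational entries.
\end{proof}

\section{A strictly stable perturbation on a resolution}\label{sec:resolution}

Let $\mu:Y\to X$ and $F$ be given by the resolved form of Theorem~\ref{thm:CT} for $\gamma=\rho$. Thus $\mu^*\rho-F$ is K\"ahler, and $\mu$ identifies $Y\setminus\Supp F$ with $X\setminus C$. Each component $F_j$ of $F$ is a smooth surface. It maps either to a point or onto a null curve, and in the latter case the map factors through the normalization of the curve, where $\rho$ has degree zero. Hence
\begin{equation}\label{eq:trivial}
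 (\mu^*\rho)|_{F_j}=0\quad\text{in }H^{1,1}(F_j,\R)\quad\text{for every }j .
\end{equation}
If $C=\emptyset$, then $Y=X$ and $F=0$, and the set $U$ below is taken to be empty. If there are no null divisors, then $E=0$.

\begin{lemma}\label{lem:psi}
There are a neighbourhood $U$ of $C$, an integer $k\ge1$, and holomorphic functions $f_1,\dots,f_N$ on $U$ with common zero set $C$, such that
\[
 \psi=\frac1k\log\sum_j|f_j|^2
\]
has the following properties: $\ddc(\psi\circ\mu)-[F]$ is smooth on $\mu^{-1}(U)$, and $\ddc\psi\ge4\delta_1\chi$ on $U$ for some $\delta_1>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial}, the class $-F|_{F_j}=(\mu^*\rho-F)|_{F_j}$ is K\"ahler, so it is ample by Kodaira's theorem. Take $k$, $W$ and $f_1,\dots,f_N$ from Theorem~\ref{thm:G}, and choose $U\supset C$ with $\mu^{-1}(U)\Subset W$. Sections of $\cO(-kF)$ are holomorphic functions vanishing along $kF$. They descend to $U$ because $C$ has codimension two, and their common zero set there is $C$.

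The current $\ddc(\psi\circ\mu)-[F]$ is $1/k$ times the pullback of the Fubini--Study form by an immersion. It is therefore a K\"ahler form on $W$, and it dominates $4\delta_1\mu^*\chi$ on $\mu^{-1}(U)$ for some $\delta_1>0$. This gives the lower bound on $U\setminus C$, and hence on $U$, since $\psi$ is plurisubharmonic.
\end{proof}

Replace the divisor $E$ of Lemma~\ref{lem:divisors} by a small positive rational multiple. We may then assume that
\[
 \kappa:=\mu^*(\rho-E)-F
\]
is K\"ahler, and that the class of $E$ contains a smooth form $\theta_E\le\delta_1\chi$. In particular,
\begin{equation}\label{eq:margin}
 \tfrac12\ddc\psi-\theta_E\ge\delta_1\chi\quad\text{on }U .
\end{equation}

\begin{prop}\label{prop:upstairs}
There is $s>0$ such that, for all sufficiently small $\varepsilon>0$, the class
\[
 r=\mu^*(\rho-sE-\varepsilon\beta)-sF
\]
contains a K\"ahler form $\widehat R$ with $\widehat R\in\cQ_\chi$ on $Y\setminus\Supp F=X\setminus C$.
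\end{prop}

\begin{proof}
Write $\widehat\rho=\mu^*\rho$ and $\widehat\beta=\mu^*\beta$. For $0<s<1$, the class
\[
 r_s=(1-s)\widehat\rho+s\kappa=\widehat\rho-s(\mu^*E+F)
\]
is K\"ahler. We claim that for small $s$, every prime divisor $\Gamma\subset Y$ satisfies
\begin{equation}\label{eq:strict}
 (r_s^2-\widehat\beta^2)\cdot\Gamma\ge s^2\kappa^2\cdot\Gamma .
\end{equation}

Suppose first that $\Gamma$ is not the strict transform of a null divisor. Then $\widehat\rho^2\cdot\Gamma\ge(1+\delta)\widehat\beta^2\cdot\Gamma$, by Lemma~\ref{lem:divisors}(1) or, if $\Gamma$ is exceptional, because both sides vanish. Since $\widehat\rho$ is nef,
\[
 r_s^2\cdot\Gamma\ge(1-s)^2\widehat\rho^2\cdot\Gamma+s^2\kappa^2\cdot\Gamma .
\]
So \eqref{eq:strict} holds as soon as $(1-s)^2(1+\delta)\ge1$.

Now let $\Gamma$ be the strict transform of $D_i$. By \eqref{eq:trivial}, $\widehat\rho\cdot F\cdot\Gamma=0$. Hence
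\[
 (r_s^2-\widehat\beta^2)\cdot\Gamma=-2s\,\rho\cdot E\cdot D_i+O(s^2).
\]
The coefficient of $s$ is positive by Lemma~\ref{lem:divisors}(2), and there are only finitely many $D_i$. This proves the claim.

As $s\to0$, the number $r_s^3-3r_s\widehat\beta^2$ tends to $2\beta^3>0$. Fix $s$ so that this number is positive and \eqref{eq:strict} holds. Let $h\in\kappa$ be a K\"ahler form, and put
\[
 r=r_s-\varepsilon\widehat\beta,\qquad
 \widehat\chi=\mu^*\chi+\varepsilon h,\qquad
 b=\widehat\beta+\varepsilon\kappa .
\]
For small $\varepsilon$, the classes $r,b$ are K\"ahler and $r^3>3rb^2$. The classes $r^2-b^2$ and $r_s^2-\widehat\beta^2$ differ by the class of a smooth form of size $O(\varepsilon)$. Its integral over $\Gamma$ is $O(\varepsilon)\,\kappa^2\cdot\Gamma$, uniformly in $\Gamma$. So for small $\varepsilon$, \eqref{eq:strict} gives $(r^2-b^2)\cdot\Gamma>0$ for all $\Gamma$. Theorem~\ref{thm:FM} yields a K\"ahler form $\widehat R\in r$ with $\widehat R\in\cQ_{\widehat\chi}$. Since $\widehat\chi\ge\mu^*\chi$, the proposition follows.
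\end{proof}

\section{Construction of the cone current}\label{sec:current}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemmas~\ref{lem:curves} and~\ref{lem:divisors}, which give $\JNull(\alpha,\beta)=C\cup\Supp E$.

For part (2), take $s,\varepsilon$ and $\widehat R$ from Proposition~\ref{prop:upstairs}, with $\varepsilon$ so small that $\varepsilon(\omega+\chi)\le s\delta_1\chi$. Let $R_\varepsilon$ be the form of Lemma~\ref{lem:Rt} for $t=\varepsilon$, and put
\[
 \theta=R_\varepsilon-\varepsilon(\omega+\chi)-s\theta_E\ \in\ \rho-sE-\varepsilon\beta .
\]

\smallskip
\noindent\emph{1. A global potential.}
The current $\widehat R+s[F]$ is cohomologous to $\mu^*\theta$, so it equals $\mu^*\theta+\ddc u$ for a quasi-plurisubharmonic function $u$ on $Y$. We regard $u$ as a smooth function on $X\setminus C$, where $\theta+\ddc u=\widehat R\in\cQ_\chi$. By Lemma~\ref{lem:psi}, $u-s\psi\circ\mu$ is smooth on $\mu^{-1}(U)$. Hence $u=s\psi+O(1)$ near $C$.

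\smallskip
\noindent\emph{2. A less singular local potential.}
On $U$, put $v=\frac s2\psi-A$ for a constant $A$. By \eqref{eq:margin} and the choice of $\varepsilon$,
\begin{equation}\label{eq:local}
 \theta+\ddc v=R_\varepsilon+s\bigl(\tfrac12\ddc\psi-\theta_E\bigr)-\varepsilon(\omega+\chi)\ge R_\varepsilon .
\end{equation}
So $\theta+\ddc v\in\cQ_\chi$ on $U\setminus C$.

\smallskip
\noindent\emph{3. Gluing.}
Choose a neighbourhood $U'\Subset U$ of $C$, and take $A$ so large that $v<u-1$ near $\partial U'$. Define
\[
 w=\rmax(u,v)\ \text{ on }U'\setminus C,\qquad w=u\ \text{ on }X\setminus U' .
\]
Then $w$ is smooth on $X\setminus C$, and $\theta+\ddc w\in\cQ_\chi$ there. Since $v-u=-\frac s2\psi+O(1)$ tends to $+\infty$ along $C$, we have $w=v$ near $C$. By \eqref{eq:local}, $\theta+\ddc w$ is a positive current on $X$.

\smallskip
\noindent\emph{4. The current.}
Set
\[
 S=\theta+\ddc w+\chi+s[E],\qquad T=S+\varepsilon\chi .
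\]
Then $S$ is a closed positive current in $\alpha-\varepsilon\beta$. Off $C\cup\Supp E$ it is smooth and $S-\chi\in\cQ_\chi$, so $P_\chi(S)\le1$ by Lemma~\ref{lem:weak}.

Let $g_i$ be a local equation of $D_i$, and choose an integer $\ell\ge1$ such that $\ell/(2k)$ and all the $\ell a_i$ are integers. Near a point of $C$, a potential of $S$ is the sum of a smooth function and
\[
 \frac s\ell\log\Bigl[\Bigl(\sum_j|f_j|^2\Bigr)^{\ell/(2k)}\prod_i|g_i|^{2\ell a_i}\Bigr].
\]
Away from $C$ the same holds without the first factor. The expression in brackets is a finite sum of squared moduli of holomorphic functions, whose common zero set is locally $C\cup\Supp E$. Thus $T\in\KJ(\alpha,\beta)$ and $E_+(T)=\JNull(\alpha,\beta)$, which proves (2).

Together with Proposition~\ref{prop:easy}, this gives $E_{nJ}(\alpha,\beta)=\JNull(\alpha,\beta)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{B04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

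\bibitem{C21} G.~Chen, \emph{The $J$-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021), 529--602.

\bibitem{C00} X.~Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000), 607--623.

\bibitem{Col19} T.~C.~Collins, \emph{Concave elliptic equations and generalized Khovanskii--Teissier inequalities}, arXiv:1903.10898.

\bibitem{CT15} T.~C.~Collins and V.~Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. \textbf{202} (2015), 1167--1198.

\bibitem{DP21} V.~V.~Datar and V.~P.~Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. \textbf{31} (2021), 767--814.

\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DP04} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. (2) \textbf{159} (2004), 1247--1274.

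\bibitem{D99} S.~K.~Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. \textbf{3} (1999), 1--15.

\bibitem{FM24} H.~Fang and B.~Ma, \emph{On a fully nonlinear elliptic equation with differential forms}, Adv. Math. \textbf{454} (2024); arXiv:2309.15451.

\bibitem{FM26} H.~Fang and B.~Ma, \emph{The $J$-null locus and local regularity of weak solutions of the semistable $J$-equation}, arXiv:2609.26340.

\bibitem{FLZZ26} J.~Fu, X.~Li, D.~Zhang and Z.~Zhang, \emph{On semistable Hessian type equations}, arXiv:2611.41861.

\bibitem{FYZZ26} J.~Fu, S.-T.~Yau, D.~Zhang and Z.~Zhang, \emph{Divisorial rigidity and regularity of boundary cases for the supercritical LYZ equation}, arXiv:2609.25553.

\bibitem{FZ26} J.~Fu and Z.~Zhang, \emph{Boundary cases of the $J$-equation: divisorial rigidity and a global $C^0$ estimate}, arXiv:2608.29736.

\bibitem{G62} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

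\bibitem{HP16} A.~H\"oring and T.~Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. \textbf{203} (2016), 217--264.

\bibitem{LS15} M.~Lejmi and G.~Sz\'ekelyhidi, \emph{The $J$-flow and stability}, Adv. Math. \textbf{274} (2015), 404--431.

\bibitem{L26a} J.~Liu, \emph{Semistable $J$-equation on K\"ahler threefold}, arXiv:2608.22674.

\bibitem{L26b} J.~Liu, \emph{The $J$-equation on K\"ahler manifolds under a smooth boundary cone condition}, arXiv:2608.23747.

\bibitem{L26c} J.~Liu, \emph{Finiteness of null subvarieties and optimal destabilizers for the $J$-equation}, arXiv:2609.14713.

\bibitem{N87} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, in Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

\bibitem{SSD26} P.~Sivaram and Z.~Sj\"ostr\"om Dyrefelt, \emph{Finiteness and rigidity of optimal destabilizing subvarieties for the $J$-equation}, arXiv:2608.31122.

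\bibitem{S20} J.~Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem{SW08} J.~Song and B.~Weinkove, \emph{On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. \textbf{61} (2008), 210--229.

\end{thebibliography}

\end{document}
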